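\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Borsuk-Ulam theorem\\ for adaptive continuous measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ullrich showed that $n$ adaptively chosen continuous functionals cannot tell all
antipodal points of a sphere in~$\R^m$ apart if $2^n\le m$. We derive this from the
classical Borsuk-Ulam theorem by one short lemma, which uses neither the genus nor
any symmetry. The lemma applies to arbitrary compact sets of pairs. It therefore
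also shows that, for compact problems, $2^n-1$ nonadaptive measurements are as good
as $n$ adaptive ones, up to a factor~$2$ in the error. A simple example shows that
the condition $2^n\le m$ is exact.
\end{abstract}

\section{The problem and the result}\label{sec:intro}

Let $F$ be a metric space and $C(F)$ the set of continuous functions $F\to\R$. An
\emph{adaptive continuous measurement map of length~$n$} on~$F$ is a map
$N\colon F\to\R^n$ whose value $N(x)=(y_1,\dots,y_n)$ is computed step by step as
\[
y_1=\lambda_1(x),\qquad y_k=\lambda_k^{(y_1,\dots,y_{k-1})}(x)\quad(2\le k\le n).
\]
All these functionals belong to~$C(F)$, but nothing is assumed about the way they
depend on the earlier values, so $N$ need not be continuous. In this model, Krieg,
Novak and Ullrich \cite{KNU} recover any vector of~$\R^m$ to any prescribed accuracy
with $\lceil\log_2 m\rceil+1$ measurements; see also \cite[Sec.~10]{KU}.

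Lower bounds come from distant inputs that give the same data. We say that a map~$h$
\emph{confuses} the pair $(x,x')$ if $h(x)=h(x')$. Given a norm on~$\R^m$ and $R>0$,
let $S_R^m=\{x\in\R^m:\|x\|=R\}$. The classical Borsuk-Ulam theorem \cite{Bor,Mat}
reads as follows.
\begin{enumerate}
\item[(BU)] If $d<m$, every continuous map $S_R^m\to\R^d$ confuses some pair $(x,-x)$.
\end{enumerate}
(To get this from the textbook case of the Euclidean unit sphere and $d=m-1$, compose
with $x\mapsto Rx/\|x\|$ and append zero coordinates.) Our aim is a short proof of
its adaptive counterpart.

\begin{theorem}[Ullrich {\cite[Thm.~1]{Ull}}]\label{thm:main}
Let $2^n\le m$ and $R>0$, and let $\R^m$ carry any norm. For every adaptive
continuous measurement map~$N$ of length~$n$ on a set containing~$S_R^m$, there is
$x\in S_R^m$ with $N(x)=N(-x)$.
\end{theorem}

Any reconstruction from~$N$ is then off by at least~$R$ at $x$ or at~$-x$. So an error
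below~$R$ on the ball of radius~$R$ requires $\lceil\log_2(m+1)\rceil$ measurements,
at most one fewer than \cite{KNU} uses.

\medskip
The proof in \cite{Ull} develops the Krasnosel'skii genus and builds a covering of the
sphere from the measurements. We work directly with the property that (BU)
provides, and call a set of pairs \emph{$d$-hard} if every continuous map to~$\R^d$
confuses one of them. The argument has three steps.
\begin{itemize}
\item By (BU), the antipodal pairs are $(2^n-1)$-hard.
\item On a $(2d+1)$-hard set, each measurement has an answer that leaves a $d$-hard set.
\item After $n$ such answers, the remaining set is $0$-hard, which means nonempty.
\end{itemize}
The second step is Lemma~\ref{lem:half} in Section~\ref{sec:hard}, and
Section~\ref{sec:proof} adds the other two. Apart from (BU), we need only basic facts
on compactness, including Lebesgue's number lemma. Section~\ref{sec:compact} gives an
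application to compact problems, and Section~\ref{sec:history} explains what is owed
to earlier work.

\section{Hard sets of pairs}\label{sec:hard}

In this section, $F$ is a compact metric space. A set $P\subseteq F\times F$ is
\emph{$d$-hard} if every continuous map $F\to\R^d$ confuses some pair in~$P$. We allow
$d=0$, with $\R^0=\{0\}$.

\begin{lemma}\label{lem:half}
Let $P\subseteq F\times F$ be closed and $(2d+1)$-hard, and let $\lambda\in C(F)$. Then,
for some $y\in\R$, the closed set
\[
P_y\;=\;\{(x,x')\in P:\ \lambda(x)=\lambda(x')=y\}
\]
is $d$-hard.
\end{lemma}

\begin{proof}
For continuous $h\colon F\to\R^d$, put
\[
Y(h)\;=\;\{y\in\R:\ h\text{ confuses some pair in }P_y\}.
\]
This is a compact subset of~$\lambda(F)$, being the image under
$(x,x')\mapsto\lambda(x)$ of the compact set of pairs in~$P$ that $(\lambda,h)$
confuses. We need a point that lies in \emph{all} sets~$Y(h)$. Any \emph{two} of them,
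$Y(u)$ and~$Y(v)$, do meet, because $(\lambda,u,v)\colon F\to\R^{2d+1}$ confuses some
pair in~$P$.

Suppose that no point lies in all~$Y(h)$. Then their complements form an open cover
of the compact set~$\lambda(F)$, so by Lebesgue's number lemma there is $\eta>0$ such
that every interval of length~$\eta$ misses some~$Y(h)$. Rescaling~$\lambda$, we may
assume $\eta=2$. For $j\in\Z$, choose~$h_j$ with $Y(h_j)\cap[j-1,j+1]=\varnothing$, and
define
\begin{equation}\label{eq:uv}
u(x)=\sin\bigl(\pi\lambda(x)\bigr)\,h_{\lfloor\lambda(x)\rfloor}(x),\qquad
v(x)=\cos\bigl(\pi\lambda(x)\bigr)\,h_{\lfloor\lambda(x)+1/2\rfloor}(x).
\end{equation}
The scalar factors vanish where the indices jump, so $u$ and~$v$ are continuous: $u$
equals $\sin(\pi\lambda)\,h_j$ on the closed set $\{j\le\lambda\le j+1\}$, finitely many
of these sets cover~$F$, and likewise for~$v$. If $y\notin\Z$, then on $\{\lambda=y\}$
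the map~$u$ is a nonzero constant times~$h_{\lfloor y\rfloor}$, which confuses no pair
in~$P_y$. Hence $Y(u)\subseteq\Z$, and in the same way $Y(v)\subseteq\Z+\frac12$. So
$Y(u)$ and~$Y(v)$ do not meet, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply the lemma once for each measurement.

\begin{proposition}\label{prop:main}
Let $F$ be a compact metric space, and let $P\subseteq F\times F$ be closed and
$(2^n-1)$-hard. Then every adaptive continuous measurement map~$N$ of length~$n$
on~$F$ confuses some pair in~$P$.
\end{proposition}

\begin{proof}
Since $2^n-1=2(2^{n-1}-1)+1$, Lemma~\ref{lem:half} with $\lambda=\lambda_1$ gives a
value~$y_1$ for which $P_{y_1}$ is $(2^{n-1}-1)$-hard. Apply the lemma to~$P_{y_1}$ and
$\lambda_2^{(y_1)}$ to get~$y_2$, and so on. After $n$ steps, the remaining subset
of~$P$ is $0$-hard, so it contains a pair $(x,x')$. By construction,
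$N(x)=(y_1,\dots,y_n)=N(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restrict~$N$ to $F=S_R^m$. The closed set $P=\{(x,-x):x\in F\}$ is $(2^n-1)$-hard by
(BU), as $2^n-1<m$. Now use Proposition~\ref{prop:main}.
\end{proof}

This completes the proof. Nothing below is needed for it.

\begin{remark}[The threshold is exact]\label{rem:sharp}
For each~$n\ge1$ there is an adaptive continuous measurement map~$N_n$ of length~$n$
on~$\R^{2^n-1}$ such that $N_n(x)=N_n(-x)$ only for $x=0$. Let $N_1(x)=x$. For $n\ge2$,
write $x=(t,a,b)$ with $t\in\R$ and $a,b\in\R^{2^{n-1}-1}$, measure $y_1=t+\|a\|_2$, and
set
\[
N_n(x)=\begin{cases}(y_1,N_{n-1}(a))&\text{if }y_1\neq0,\\
(y_1,N_{n-1}(b))&\text{if }y_1=0.\end{cases}
\]
Let $N_n(x)=N_n(-x)$. The first coordinate gives $t=0$, so $y_1=\|a\|_2$. If $a\neq0$,
then $N_{n-1}(a)=N_{n-1}(-a)$, which is impossible by induction. So $a=0$ and
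$N_{n-1}(b)=N_{n-1}(-b)$, which gives $b=0$.

Restricting~$N_n$ to a subspace, we see that the conclusion of Theorem~\ref{thm:main}
fails whenever $m<2^n$. In particular, if $m$ is not a power of two, then
$\lceil\log_2m\rceil$ measurements can distinguish all antipodes. This answers the
question that ends \cite[Rem.~6]{Ull}. It does not affect the number of measurements
needed for recovery, which is a harder task.
\end{remark}

\begin{remark}[The classical theorem cannot be avoided]
Let $m=2^n$ and let $g\colon S_R^m\to\R^{m-1}$ be continuous.
Theorem~\ref{thm:main}, applied to $x\mapsto N_n(g(x)-g(-x))$, gives a point with
$g(x)=g(-x)$. So every proof of Theorem~\ref{thm:main} also proves (BU) in these
dimensions.
\end{remark}

\section{Compact sets and compact operators}\label{sec:compact}

Proposition~\ref{prop:main} is not tied to antipodes, so it compares adaptive and
nonadaptive measurements directly. For a map~$S$ from a metric space~$F$ to a normed
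space~$Z$, let
\[
e_n^{\rm cont}(S,F)\;=\;\inf_{N,\Phi}\ \sup_{f\in F}\,\|S(f)-\Phi(N(f))\|_Z,
\]
where $N$ runs through the adaptive continuous measurement maps of length~$n$ on~$F$
and $\Phi\colon\R^n\to Z$ is arbitrary. Let $e_n^{\rm non}(S,F)$ be the same infimum
taken over continuous maps $N\colon F\to\R^n$.

\begin{theorem}\label{thm:compact}
Assume that
\begin{enumerate}
\item[(a)] $F$ is a compact metric space and $S$ is continuous, or
\item[(b)] $F$ is the unit ball of a Banach space and $S$ is a compact linear operator.
\end{enumerate}
Then, for all $n\ge1$,
\[
e_n^{\rm cont}(S,F)\;\ge\;\tfrac12\,e^{\rm non}_{2^n-1}(S,F).
\]
\end{theorem}

\begin{proof}
Let $r>2e_n^{\rm cont}(S,F)$, and choose $N$ and~$\Phi$ with error less than~$r/2$.

(a) The map~$N$ confuses no pair in the closed set
$P=\{(f,f'):\|S(f)-S(f')\|_Z\ge r\}$. By Proposition~\ref{prop:main}, $P$ is not
$(2^n-1)$-hard, so some continuous $g\colon F\to\R^{2^n-1}$ confuses no pair in~$P$
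either. Given~$g(f)$, return $S(f')$ for some~$f'$ with $g(f')=g(f)$. The error is at
most~$r$.

(b) We use a Schauder projection. For $\varepsilon>0$, choose $f_1,\dots,f_k\in F$ such
that the weights $w_i(f)=\max\{0,\varepsilon-\|S(f)-S(f_i)\|_Z\}$ have no common zero
in~$F$. Then
\[
p(f)\;=\;\frac{\sum_iw_i(f)f_i}{\sum_iw_i(f)}
\]
maps~$F$ continuously into the compact convex hull $K\subseteq F$ of the~$f_i$, and
$\|S(f)-S(p(f))\|_Z\le\varepsilon$. By the proof of~(a), some algorithm with $2^n-1$
nonadaptive measurements has error at most~$r$ on~$K$. Composed with~$p$, it has error
at most $r+\varepsilon$ on~$F$.
\end{proof}

In case~(a), the reverse estimate
$e_n^{\rm cont}(S,F)\le2\,e^{\rm non}_{2^{n-2}}(S,F)$ holds for $n\ge2$ by
\cite[Sec.~4]{KNU}. Case~(b) answers the question of \cite[Rem.~9]{Ull} for compact
operators, with $c=\frac12$. As noted there, $N$ does not in general factor through a
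continuous map to~$\R^{2^n-1}$. This is no obstacle, since $g$ only has to separate
the pairs in one compact set. We do not settle the case of noncompact operators.

\section{Where the ideas come from}\label{sec:history}

\subsection{What is taken from earlier work}

Theorem~\ref{thm:main} is due to Ullrich \cite{Ull}, who credits the main idea of its
proof to the AI model Claude~Fable~5. From that proof we keep the descent through
level sets, the recursion $d\mapsto2d+1$, and the use of a Lebesgue number to obtain
two families of short intervals. Section~5 of \cite{Ull} also mentions, without
writing it out, a variant with odd Tietze extensions and bump functions of the
measured value. That variant is the closest relative of \eqref{eq:uv}.

Lemma~\ref{lem:half} has the same shape as a result of Gromov
\cite[Cor.~H$_1'$]{Gro}, see also \cite[Thm.~2.1]{BB}: a continuous real function on a
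compact metric space has a fiber whose Urysohn $d$-width is at least the
$(2d+1)$-width of the space. Shifted grids are a standard device of dimension theory.
The example in Remark~\ref{rem:sharp} iterates the functional $x_1-|x_3|$ that
\cite[Sec.~3]{KNU} proposes for $m=3$ and $n=2$.

\subsection{What has become simpler}

The proof in \cite{Ull} introduces split sets, identifies their covering number with
the genus, and establishes five rules for it. Its induction step then has three
parts. None of this preparation is needed here, and each of the three parts shrinks
to a single observation.
\begin{itemize}
\item There, each level set is thickened to a neighborhood of equal genus, and a
subsequence argument fits a slab into that neighborhood. Here, we only note
that~$Y(h)$ is compact.
\item There, the slabs are merged by the rules for disjoint and for general unions.
Here, formula \eqref{eq:uv} does this. All maps are defined on the whole of~$F$, so
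nothing has to be extended or made odd.
\item There, the zero set of $\lambda(x)-\lambda(-x)$ is thickened as well, and the rest
of the space is covered separately. Here, $\lambda$ is just the first coordinate of
$(\lambda,u,v)$.
\end{itemize}
The antipodal map now appears only in the appeal to (BU), which is why the same
argument gives Theorem~\ref{thm:compact}.

\end{document}
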